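\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\crn}{cr}
\newcommand{\EE}[1]{E_{{\le}{\le}#1}}
\newcommand{\EEE}[1]{E_{{\le}{\le}{\le}#1}}
\newcommand{\Pol}{\mathcal P}

\title{Edge shellings and the $k$-edges of arbitrary drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Harary--Hill conjecture, recently proved by OpenAI, is the top case of a stronger conjecture of Balko, Fulek and Kyn\v{c}l. Their conjecture says that in every simple drawing of $K_n$, for every reference face and every $k<\frac n2-1$, the triple cumulated number of $k$-edges satisfies $\EEE{k}\ge 3\binom{k+4}{4}$. For general $k$, bounds of this kind have required a geometric or shellability hypothesis.

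We prove that $\EEE{k}\ge 2\binom{k+4}{4}$ with no such hypothesis. In particular, every simple drawing has $\Omega(k^2)$ edges of level at most $k$, and this order is optimal. We also prove the full conjectured bound whenever there is a single shelling sequence. Thus the second sequence in the definition of bishellability can be dropped, which answers a question of \'Abrego et al. Finally, we show that the double cumulated inequality satisfied by bishellable drawings can fail for all faces of a drawing at once. The conjecture with the constant $3$ remains open in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

All drawings in this paper are simple drawings on the sphere: edges are simple arcs, and two edges have at most one point in common, which is a common endpoint or a proper crossing. As usual, no three edges pass through one crossing. We write $\crn(D)$ for the number of crossings of a drawing $D$, and
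\[
H(n)=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor .
\]
The Harary--Hill conjecture~\cite{hh} states that every drawing of $K_n$ has at least $H(n)$ crossings. It was proved in 2026 by OpenAI~\cite{openai}; see Balko~\cite{balko} and Salazar~\cite{salazar} for expositions.

Much of the earlier work aimed at a finer statement. Once a reference face is fixed, each edge splits the other $n-2$ vertices into a left and a right class. It is a \emph{$j$-edge}, or has \emph{level $j$}, if the smaller class has $j$ vertices (see Section~\ref{sec:prelim}). Let $E_j$ be the number of $j$-edges, and put
\[
E_{\le k}=\sum_{j\le k}E_j,\qquad
\EE{k}=\sum_{j\le k}(k+1-j)E_j,\qquad
\EEE{k}=\sum_{j\le k}\binom{k+2-j}{2}E_j .
\]
Each of these sequences consists of the partial sums of the one before. For straight-line drawings, with the outer face as reference, \'Abrego and Fern\'andez-Merchant~\cite{af} and Lov\'asz et al.~\cite{lvww} proved the sharp bound $E_{\le k}\ge3\binom{k+2}2$. \'Abrego et al.\ extended $k$-edges to simple drawings and proved
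\begin{equation}\label{eq:double}
\EE{k}\ge 3\binom{k+3}{3}
\end{equation}
for 2-page drawings~\cite{twopage}, shellable drawings~\cite{shell} and bishellable drawings~\cite{bishell}. Mutzel and Oettershagen introduced the further classes of seq-shellable~\cite{mo1} and semi-pair-shellable~\cite{mo2} drawings.

Balko, Fulek and Kyn\v{c}l~\cite{bfk} found drawings and faces for which \eqref{eq:double} fails. They proposed that one more summation gives an inequality that always holds.

\begin{conjecture}[\cite{bfk}]\label{conj}
For every drawing of $K_n$, every reference face and every $k$ with $0\le k<\frac n2-1$, we have $\EEE{k}\ge3\binom{k+4}{4}$.
\end{conjecture}

For odd $n$, the case $k=\lfloor\frac n2\rfloor-2$ is equivalent to the Harary--Hill conjecture. The other cases concern the distribution of the edges of low level, which the number of crossings does not determine. To our knowledge, no bound of order $k^4$ was known for all drawings when $k$ is small compared with $n$.

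Our main result gives two thirds of the conjectured value, for every drawing, every face and every $k$.

\begin{theorem}\label{th:main}
For every drawing of $K_n$, every reference face and every $k$ with $0\le k<\frac n2-1$,
\[
\EEE{k}\ge2\binom{k+4}{4}\qquad\text{and}\qquad \EE{k}\ge\binom{k+3}{3}.
\]
\end{theorem}

Since $\EEE{k}\le\binom{k+2}{2}E_{\le k}$, it follows that $E_{\le k}\ge(k+3)(k+4)/6$. The straight-line bound above is attained for $k<\frac n3$, so the order of growth is optimal in all three inequalities.

The same argument gives the constant $3$ under a hypothesis much weaker than bishellability.

\begin{definition}\label{def:peel}
A drawing $D$ of $K_n$ is \emph{$k$-peelable} from a face $F$ if there are distinct vertices $a_0,\dots,a_{k-1}$ such that each $a_i$ is incident with the face of $D-\{a_0,\dots,a_{i-1}\}$ that contains $F$.
\end{definition}

Bishellability~\cite{bishell} asks for two such sequences, starting at the same face and satisfying a disjointness condition. Seq-shellability~\cite{mo1} asks for one such sequence and an auxiliary sequence for each of its vertices. It turns out that none of the additional sequences is needed.

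\begin{theorem}\label{th:peel}
Let $0\le k<\frac n2-1$. If a drawing of $K_n$ is $k$-peelable from its reference face $F$, then $\EEE{k}\ge3\binom{k+4}4$.

More generally, let $a_0,\dots,a_{k-1}$ be distinct vertices. Suppose that, in $D-\{a_0,\dots,a_{i-1}\}$, the vertex $a_i$ becomes incident with the face containing $F$ when some $c_i$ edges not incident with $a_i$ are erased. Then
\[
\EEE{k}\ge3\binom{k+4}4-2\sum_{i=0}^{k-1}(k+1-i)\,c_i .
\]
\end{theorem}

In particular, every $(\lfloor\frac n2\rfloor-2)$-peelable drawing has at least $H(n)$ crossings, by a proof independent of~\cite{openai}. The second open problem of~\cite{bishell} asks for a condition like bishellability that forces $H(n)$ crossings without requiring two starting vertices on a common face. Peelability is such a condition.

The counterexamples in~\cite{bfk} leave open the possibility that \eqref{eq:double} always holds for a well chosen reference face. This is not the case, so the third summation is necessary.

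\begin{theorem}\label{th:fail}
For every sufficiently large $n$ there are a drawing of $K_n$ and an integer $k<\frac n2-1$ such that $\EE{k}<3\binom{k+3}3$ for every choice of the reference face.
\end{theorem}

The proof of Theorems~\ref{th:main} and~\ref{th:peel} keeps the induction of~\cite{shell,bishell}, which deletes a vertex and counts the edges at that vertex together with the invariant edges. What changes is the count. A drawing need not admit a shelling by vertices, but it always admits a shelling by \emph{edges}: erase any edge on the boundary of the reference face, and repeat. The level of an edge is at most the number of edges adjacent to it that were erased before it. We turn this into a lower bound by following the dimension of a space of symmetric polynomials. That device is in the spirit of Kalai's work on weak saturation~\cite{kalai} and of the polynomial method for bootstrap percolation of Hambardzumyan, Hatami and Qian~\cite{hhq}. Symmetric polynomials also appear in~\cite{openai}, but we use neither its theorem nor its signed intersection numbers.

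\section{Edge Shellings and Cumulated $k$-edges}

We first fix notation and describe the effect of deleting a vertex. We then state the key lemma, deduce Theorems~\ref{th:main} and~\ref{th:peel} from it, and prove it.

\subsection{Preliminaries}\label{sec:prelim}

Let $D$ be a drawing of $K_n$, where $n\ge3$, and let $F$ be a face of $D$. For distinct vertices $a,b,w$, the three edges joining them form a simple closed curve. Traverse it in the order $a,b,w$. Let $L(a,b)$ be the set of those $w$ for which $F$ lies on the right of this curve, and put $\ell(a,b)=|L(a,b)|$. The sets $L(a,b)$ and $L(b,a)$ partition the other $n-2$ vertices. The level of the edge $ab$ is $\min\{\ell(a,b),\ell(b,a)\}$. In a subdrawing, the reference face is always the face containing $F$.

Write $x_+=\max\{x,0\}$. For $\ell\ge0$ and $k\ge-1$, let $\varphi_k(\ell)=\binom{k+2-\ell}{2}$ if $\ell\le k$, and $\varphi_k(\ell)=0$ otherwise. Define
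\[
\Phi_k(D)=\sum_{(a,b)}\varphi_k(\ell(a,b)),
\]
where the sum is over ordered pairs of distinct vertices. Thus $\Phi_{-1}=0$. If $k<\frac n2-1$, then at most one direction of an edge has $\ell\le k$, and so $\Phi_k(D)=\EEE{k}$.

Fix a vertex $v$ and an integer $k\ge0$. Each edge $f$ of $D-v$ has exactly one direction $(a,b)$ with $v\notin L(a,b)$. Using this direction, set
\[
\omega_v(f)=(k+1-\ell(a,b))_+ .
\]
Deleting $v$ lowers $\ell(a,b)$ by one if $v\in L(a,b)$, and otherwise leaves it unchanged. We have $\varphi_k(\ell)=\varphi_{k-1}(\ell-1)$ for $\ell\ge1$, and $\varphi_k(\ell)-\varphi_{k-1}(\ell)=(k+1-\ell)_+$. Therefore the difference $\Delta_k(v):=\Phi_k(D)-\Phi_{k-1}(D-v)$ equals
\begin{equation}\label{eq:delta}
\Delta_k(v)=\sum_{w\ne v}\varphi_k(\ell(v,w))+\sum_{w\ne v}\varphi_k(\ell(w,v))+\sum_{f\in E(D-v)}\omega_v(f).
\end{equation}
The last sum is the contribution of the invariant edges of~\cite{bishell}.

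For a set $Y$ of edges, let $F_Y$ be the face containing $F$ after the interiors of the edges in $Y$ have been erased. We say that $Y$ \emph{exposes} the directed edge $(a,b)$ if $ab\notin Y$ and some segment of $(a,b)$ has $F_Y$ on its left. The following two observations contain the topology that we need.

\begin{lemma}\label{lm:expose}
If $Y$ exposes $(a,b)$ and $w\in L(a,b)$, then $aw\in Y$ or $bw\in Y$.
\end{lemma}

\begin{proof}
Otherwise all three edges of the closed curve $abw$ are still present. The connected set $F_Y$ then lies on one side of this curve, and that is the left side. Since $F\subseteq F_Y$, we get $w\notin L(a,b)$.
\end{proof}

\begin{lemma}\label{lm:continue}
Let $v$ be a vertex and let $Y$ be a proper subset of $E(D-v)$. Then $Y$ exposes some direction of an edge in $E(D-v)\setminus Y$.
\end{lemma}

\begin{proof}
The edges at $v$ form a plane tree, whose complement is connected. Hence a point of $F$ can be joined to an interior point of an edge in $E(D-v)\setminus Y$ by a path that avoids this tree and all crossings. The first edge outside $Y$ that the path meets is exposed in one of its directions.
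\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:peel}}

\begin{lemma}\label{lm:key}
Let $0\le k\le n-3$ and $d=\binom{k+3}3$.
\begin{enumerate}[label=(\alph*)]
\item For every vertex $v$, we have $\sum_{f\in E(D-v)}\omega_v(f)\ge d$.
\item If $Y\subseteq E(D-v)$ and $v$ is incident with $F_Y$, then $\Delta_k(v)\ge3d-2(k+1)|Y|$.
\item If the edge $uv$ has a segment on the boundary of $F$, then $\max\{\Delta_k(u),\Delta_k(v)\}\ge2d$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show by induction on $k$ that $\Phi_k(D)\ge2\binom{k+4}4$ whenever $-1\le k\le n-3$. For $k=-1$ both sides vanish. Let $k\ge0$. Some edge has a segment on the boundary of $F$, and by Lemma~\ref{lm:key}(c) one of its ends $v$ satisfies
\[
\Phi_k(D)\ge\Phi_{k-1}(D-v)+2\binom{k+3}3\ge2\binom{k+3}4+2\binom{k+3}3=2\binom{k+4}4 .
\]
This gives the first inequality. The second follows from Lemma~\ref{lm:key}(a), because for $k<\frac n2-1$ the number $\EE{k}$ is the sum of $(k+1-\ell(a,b))_+$ over all ordered pairs.
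\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:peel}]
For $i=0,\dots,k-1$, apply Lemma~\ref{lm:key}(b) to the vertex $a_i$ of the drawing $D-\{a_0,\dots,a_{i-1}\}$, with $k-i$ in place of $k$. With $D'=D-\{a_0,\dots,a_{k-1}\}$, summation gives
\[
\Phi_k(D)\ge\Phi_0(D')+\sum_{i=0}^{k-1}\left(3\binom{k-i+3}3-2(k+1-i)c_i\right).
\]
The drawing $D'$ has at least three vertices. The union of two edges does not separate the sphere, so at least three edges have a segment on the boundary of its reference face. By Lemma~\ref{lm:expose} with $Y=\emptyset$, each of them has a direction with $\ell=0$. Hence $\Phi_0(D')\ge3$. The identity $\sum_{j=0}^k\binom{j+3}3=\binom{k+4}4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key}]
Assign distinct real numbers $t_w$ to the vertices $w$ of $D$. Let $\Pol$ be the space of symmetric real polynomials $P(x,y,z)$ of degree at most $k$ in each variable. It has a basis indexed by the multisets of three exponents from $\{0,\dots,k\}$, so $\dim\Pol=d$. For a set $Y$ of edges, define
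\[
\Pol(Y)=\{P\in\Pol: P(t_a,t_b,z)\equiv0\text{ for all }ab\in Y\},\qquad r(Y)=d-\dim\Pol(Y).
\]
Each edge imposes $k+1$ linear conditions, so
\begin{equation}\label{eq:rank}
0\le r(Y)\le\min\{d,\,(k+1)|Y|\}.
\end{equation}

We also have $r(E(D-v))=d$ for every vertex $v$. Indeed, let $P\in\Pol(E(D-v))$ and $a\ne v$. The polynomial $P(t_a,y,z)$ vanishes identically in $z$ for $n-2\ge k+1$ values of $y$, so it is zero. This holds for $n-1$ values $t_a$, and so $P=0$.

\medskip\noindent\emph{Step 1: the edges not incident with $v$.}
Suppose that $Y\subseteq E(D-v)$ exposes a direction $(a,b)$ of an edge $f$ of $D-v$. We claim that
\begin{equation}\label{eq:edge}
r(Y\cup\{f\})-r(Y)\le\omega_v(f).
\end{equation}
Neither $av$ nor $bv$ is in $Y$. So $v\notin L(a,b)$ by Lemma~\ref{lm:expose}, and $\omega_v(f)=(k+1-\ell(a,b))_+$.

Consider the linear map $P\mapsto P(t_a,t_b,z)$ on $\Pol(Y)$. Its kernel is $\Pol(Y\cup\{f\})$, so its rank is the left side of \eqref{eq:edge}. If $w\in L(a,b)$, then $aw$ or $bw$ is in $Y$, and the symmetry of $P$ gives $P(t_a,t_b,t_w)=0$. The image therefore consists of polynomials of degree at most $k$ with $\ell(a,b)$ prescribed distinct roots. These form a space of dimension $(k+1-\ell(a,b))_+$, which proves \eqref{eq:edge}.

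Now start from any set $Y\subseteq E(D-v)$. By Lemma~\ref{lm:continue}, we can add exposed edges one at a time until we reach $E(D-v)$. Summing \eqref{eq:edge} along this edge shelling gives
\begin{equation}\label{eq:rest}
\sum_{f\in E(D-v)\setminus Y}\omega_v(f)\ge d-r(Y).
\end{equation}
Taking $Y=\emptyset$ proves (a).

\medskip\noindent\emph{Step 2: the edges incident with $v$.}
Suppose that $Y\subseteq E(D-v)$ and that $v$ is incident with $F_Y$. We claim that
\begin{equation}\label{eq:star}
\sum_{w\ne v}\varphi_k(\ell(v,w))\ge d-r(Y)\qquad\text{and}\qquad\sum_{w\ne v}\varphi_k(\ell(w,v))\ge d-r(Y).
\end{equation}
Near $v$, the face $F_Y$ contains a sector between two consecutive edges. Starting from this sector, list the edges at $v$ clockwise as $vw_1,\dots,vw_{n-1}$. The set $Y\cup\{vw_1,\dots,vw_{i-1}\}$ exposes $(v,w_i)$. By Lemma~\ref{lm:expose}, every $w\in L(v,w_i)$ either is one of $w_1,\dots,w_{i-1}$ or satisfies $w_iw\in Y$.

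Let
\[
\Pol_i=\{P\in\Pol(Y):P(t_{w_j},y,z)\equiv0\text{ for all }j\le i\}.
\]
Then $\Pol_0=\Pol(Y)$, and $\Pol_{n-1}=0$ because $n-1>k$. Take $P\in\Pol_{i-1}$ and put $Q(y,z)=P(t_{w_i},y,z)$. For $w\in L(v,w_i)$, each of the two alternatives above gives $Q(t_w,z)\equiv0$. Since $Q$ is symmetric, it is divisible by
\[
\prod_{w\in L(v,w_i)}(y-t_w)(z-t_w).
\]
The quotient is symmetric and has degree at most $k-\ell(v,w_i)$ in each variable. Such quotients form a space of dimension $\varphi_k(\ell(v,w_i))$. The kernel of $P\mapsto Q$ on $\Pol_{i-1}$ is $\Pol_i$, so
\[
\dim\Pol_{i-1}-\dim\Pol_i\le\varphi_k(\ell(v,w_i)).
\]
Summing over $i$ proves the first inequality in \eqref{eq:star}. If we list the edges counterclockwise instead, the directions $(w_i,v)$ are exposed, and the same argument proves the second.

By \eqref{eq:delta}, \eqref{eq:star} and (a), we have $\Delta_k(v)\ge3d-2r(Y)$. Together with \eqref{eq:rank}, this proves (b).

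\medskip\noindent\emph{Step 3: the two ends of a boundary edge.}
Let $s$ be a point in the interior of a segment of $uv$ on the boundary of $F$, and not a crossing. Let $X_u$ be the set of edges that cross $uv$ between $s$ and $u$, and let $X_v$ be the set of those that cross it between $s$ and $v$. Since the drawing is simple, $X_u$ and $X_v$ are disjoint, and none of their edges is incident with $u$ or $v$. By the symmetry of (c), we may assume that
\begin{equation}\label{eq:choice}
r(X_v)\le r(X_u).
\end{equation}

Walk alongside $uv$ from $s$ to $v$, on the side where $F$ lies. We meet the edges of $X_v$ one at a time, and each has a direction that is exposed by the set of those met before it. Summing \eqref{eq:edge} gives $\sum_{f\in X_v}\omega_v(f)\ge r(X_v)$. The walk also shows that $v$ is incident with $F_{X_v}$.

Now begin again with the empty set, and walk from $s$ to $u$. In the same way, $\sum_{f\in X_u}\omega_v(f)\ge r(X_u)$. We add these two inequalities to \eqref{eq:rest} with $Y=X_u\cup X_v$. The three sets of edges involved are disjoint, so
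\[
\sum_{f\in E(D-v)}\omega_v(f)\ge r(X_u)+r(X_v)+d-r(X_u\cup X_v).
\]
Finally, apply \eqref{eq:star} with $Y=X_v$ and substitute in \eqref{eq:delta}. This gives
\begin{equation}\label{eq:final}
\Delta_k(v)\ge3d+\bigl(r(X_u)-r(X_v)\bigr)-r(X_u\cup X_v).
\end{equation}
By \eqref{eq:choice} and \eqref{eq:rank}, the right side is at least $2d$. This proves (c).
\end{proof}

\section{Peelable and Non-peelable Drawings}\label{sec:drawings}

Every $k$-bishellable drawing and every $k$-seq-shellable drawing is $k$-peelable, since both definitions include a sequence as in Definition~\ref{def:peel}. Mutzel and Oettershagen~\cite{mo1} exhibit a seq-shellable drawing that is not bishellable. Hence the following corollary properly extends the main theorem of~\cite{bishell}. Its conclusion is now known for all drawings~\cite{openai}; the point is that a single shelling sequence already explains it.

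\begin{corollary}\label{cor:hill}
If $n\ge4$ and a drawing $D$ of $K_n$ is $(\lfloor\frac n2\rfloor-2)$-peelable from some face, then $\crn(D)\ge H(n)$.
\end{corollary}

\begin{proof}
Put $m=\lfloor\frac n2\rfloor$. The drawing is $k$-peelable for every $k\le m-2$. By Theorem~\ref{th:peel}, the right side of \eqref{eq:excess} in the appendix is nonnegative.
\end{proof}

We turn to drawings that lie beyond the reach of \eqref{eq:double}. They are geodesic drawings on evenly spread points, as in Moon's random model~\cite{moon}.

\begin{proof}[Proof of Theorem~\ref{th:fail}]
Let $\mu$ be the uniform probability measure on the unit sphere. For each $n$, choose a set of $n$ points in general position, in such a way that the empirical measures $\mu_n$ of these sets converge weakly to $\mu$. Joining all pairs by shortest arcs gives a simple drawing $D_n$.

For linearly independent points $a,b,c$, let $T(a,b,c)$ be the spherical triangle consisting of their normalized positive combinations. Let $p$ be a point of the reference face that lies on no great circle through two vertices. Direct an edge from $u$ to $v$ so that $p$ is in the open hemisphere $H$ on its left.

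If a vertex $w$ is outside $H$, then $T(u,v,w)$ lies on the right of the curve $uvw$ and misses $p$. So $w\notin L(u,v)$. If $w\in H$, then $T(u,v,w)$ lies on the left of this curve, so $w\in L(u,v)$ exactly when $p\notin T(u,v,w)$. Moreover, $p\in T(u,v,w)$ if and only if $w\in T(p,-u,-v)$. Therefore
\begin{equation}\label{eq:geodesic}
L(u,v)\text{ is the set of vertices in }H\setminus T(p,-u,-v).
\end{equation}
The triangle $T(p,-u,-v)$ is contained in $H$.

For independent points $u,v$ with distribution $\mu$, put $\xi=\mu(T(p,-u,-v))$. The distribution of $\xi$ does not depend on $p$, and $\xi>0$ almost surely. The eight triangles $T(\pm p,\pm u,\pm v)$ partition the sphere up to a null set. They have the same expected measure, because we may negate $u$ or $v$, or apply the antipodal map. Hence $\mathbb E\,\xi=\frac18$.

Fix $y\in(0,\frac12)$ so small that $\Pr(\xi<y)<\frac14$. Then
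\begin{equation}\label{eq:gap}
\mathbb E(\xi-y)_+=\tfrac18-y+\mathbb E(y-\xi)_+<\tfrac18-\tfrac34y<\left(\tfrac12-y\right)^3 .
\end{equation}
Put $k=\lfloor(\frac12-y)n\rfloor$, so that $k<\frac n2-1$ for large $n$.

Suppose that, for infinitely many $n$, some face of $D_n$ satisfies $\EE{k}\ge3\binom{k+3}3$. Choose a point $p_n$ as above in each of these faces, and pass to a subsequence along which $p_n\to p$. We have
\[
n^{-3}\EE{k}=\int g_n\,d(\mu_n\times\mu_n),\qquad g_n(u,v)=\frac{(k+1-\ell(u,v))_+}{n}.
\]
Here $\ell(u,v)$ is given by \eqref{eq:geodesic} when $p_n$ is on the left of $(u,v)$, and $\ell(u,v)=n-2-\ell(v,u)$ when it is on the right. These formulas define $g_n$ whenever $p_n,u,v$ are linearly independent, and we set $g_n=0$ otherwise.

Let $p,u,v$ be linearly independent, and let $(u_n,v_n)\to(u,v)$. Great circles have $\mu$-measure zero, so $\ell(u_n,v_n)/n$ tends to $\frac12-\xi$ if $p$ is on the left of $(u,v)$, and to $\frac12+\xi$ if it is on the right. Thus $g_n(u_n,v_n)$ tends to $(\xi-y)_+$ in the first case and to $0$ in the second. The functions $g_n$ are uniformly bounded, and $\xi$ is symmetric in $u$ and $v$. The extended continuous mapping theorem therefore gives
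\[
n^{-3}\EE{k}\longrightarrow\tfrac12\,\mathbb E(\xi-y)_+ .
\]
On the other hand, $3n^{-3}\binom{k+3}3\to\frac12(\frac12-y)^3$. This contradicts \eqref{eq:gap}.
\end{proof}

\section{Conclusion}

Edge shellings exist in every drawing. They yield the conjectured order of growth of the cumulated numbers of $k$-edges, and they make all but one of the sequences in bishellability and seq-shellability unnecessary for the triple cumulated bound.

We have not proved Conjecture~\ref{conj}. Inequality \eqref{eq:final} shows where the missing third is lost: it is the rank $r(X_u\cup X_v)$ of the set of edges that cross the chosen boundary edge. Lemma~\ref{lm:key}(b) also restricts possible counterexamples. If a drawing violates the conjecture with $k$ as small as possible, then its reference face is incident with no vertex.

The following questions remain.
\begin{itemize}
\item Can the constant $2$ in Theorem~\ref{th:main} be raised to $3$? This would contain the Harary--Hill theorem, so it may be necessary to combine edge shellings with the signed intersection numbers of~\cite{openai}.
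\item What is the largest constant $c$ such that $\EE{k}\ge(c-o(1))\binom{k+3}3$ for all drawings and faces as $k\to\infty$? Theorem~\ref{th:main} and the proof of Theorem~\ref{th:fail} give $1\le c<3$.
\end{itemize}

\appendix
\section*{Appendix: Crossings and triple cumulated $k$-edges}

Let $n\ge4$ and $m=\lfloor\frac n2\rfloor$. It is proved in~\cite{twopage} that every simple drawing $D$ of $K_n$, with any reference face, satisfies
\[
\crn(D)=2\sum_{k=0}^{m-2}\EE{k}-\frac{m-1}2\binom n2-\frac{1+(-1)^n}2\,\EE{m-2}.
\]
The sum equals $\EEE{m-2}$, and $\EE{m-2}=\EEE{m-2}-\EEE{m-3}$, where $\EEE{-1}=0$. Direct calculation gives
\begin{align*}
6\binom{m+2}4-\frac{m-1}2\binom{2m+1}2&=\frac{m^2(m-1)^2}4=H(2m+1),\\
3\binom{m+2}4+3\binom{m+1}4-\frac{m-1}2\binom{2m}2&=\frac{m(m-1)^2(m-2)}4=H(2m).
\end{align*}
Writing $\varepsilon_k=\EEE{k}-3\binom{k+4}4$, we obtain, as in~\cite{bfk},
\begin{equation}\label{eq:excess}
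\crn(D)-H(n)=
\begin{cases}
2\varepsilon_{m-2}&\text{if $n$ is odd},\\
\varepsilon_{m-2}+\varepsilon_{m-3}&\text{if $n$ is even}.
\end{cases}
\end{equation}
This is the relation between Conjecture~\ref{conj} and the Harary--Hill conjecture used in Section~\ref{sec:intro} and in Corollary~\ref{cor:hill}.

\end{document}
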